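# Mixing Rates of Archimedean Markov Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary Markov chain of order $p$ is specified by the copula of $p+1$ consecutive observations. We determine when an Archimedean copula yields a geometrically ergodic chain. Under a one-sided regularity condition, met by every frailty model, this happens if and only if, in each tail, the probability that a run of $p$ extreme observations continues is bounded away from one. The same criterion characterizes exponential $\rho$-mixing and exponential strong mixing. It applies at every order and does not involve regular variation. Regular variation of the generator, the known route to geometric ergodicity at order one, is insufficient at higher orders: a single generator can give geometric ergodicity up to a prescribed order and at no order beyond. For generators with logarithmic tails we find the exact polynomial rate of strong mixing. Two textbook families turn out to have long memory.

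*Keywords:* Archimedean copula; frailty model; geometric ergodicity; Gibbs sampler; long memory; Poincaré inequality; strong mixing; tail dependence.

## 1. Introduction

A copula is a multivariate distribution function with standard uniform margins. An Archimedean copula has the form
$$C(u_1,\dots,u_d)=\psi\{\phi(u_1)+\dots+\phi(u_d)\}.$$
Here the generator $\psi$ is continuous and decreases from $\psi(0)=1$ to $\psi(\infty)=0$, strictly so up to $r^*=\inf\{x:\psi(x)=0\}\le\infty$, and $\phi$ is its inverse. Put $p=d-1\ge1$. By [19], $C$ is a copula if and only if $\psi$ is $d$-monotone, or equivalently $\psi(x)=\mathrm E(1-x/R)_+^p$ for a positive random variable $R$. In that case $C$ is the law of $(\psi(X_1),\dots,\psi(X_d))$, where $(X_1,\dots,X_d)$ is $R$ times an independent uniform point of the unit simplex. Laplace transforms of positive random variables are generators in all dimensions. They define the frailty models, which include the Clayton, Frank, Gumbel and Joe families with positive dependence [15, 22].

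Since $C$ is exchangeable, there is a stationary Markov chain $(U_n)$ of order $p$ in which every block of $d$ consecutive values has law $C$. Applying a quantile function gives a time series with any desired margin [11, 14, 15]. Inference for these models rests on mixing assumptions [8, 9], which are hard to verify when the copula has tail dependence.

The available results concern order one. Beare [2] obtained geometric $\beta$-mixing for symmetric copulas with positive, square integrable densities, a class without tail dependence. Chen, Wu and Yi [9] treated the Clayton, Gumbel and Student copulas. For Archimedean copulas the most general theorem is due to Beare [3]: under regularity conditions, regular variation of $\phi$ at $0$ and $1$ implies geometric ergodicity. He also showed by example that rapid variation can destroy it. Longla and Peligrad [18] deduced $\rho$-mixing from Beare's conditions, and Longla [17] gave a sufficient condition for generators with $r^*<\infty$. To our knowledge, three questions have remained open. Which Archimedean chains are geometrically ergodic? What happens at orders $p\ge2$, where the chain of states is no longer reversible? And what is the rate when it is not geometric?

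We answer the first two questions for a class of generators that contains all frailty models (Theorem 3.1). We answer the third, in terms of strong mixing, for the members of this class with logarithmic tails (Theorem 4.1). The method is to view the chain as a Gibbs sampler and to compare its Dirichlet form with that of a one-dimensional diffusion. At order one we also obtain a necessary and sufficient condition for all smooth, strictly convex, regularly varying generators with $r^*=\infty$ (Corollary 3.3).

Section 2 summarizes the classification and applies it to ten families. Geometric and polynomial rates are the subjects of Sections 3 and 4, with proofs in Sections 5 and 6. Appendices A and B collect auxiliary inequalities.

We write $X_n=\phi(U_n)$, so that large values of $X_n$ correspond to the lower tail of $C$. The symbols $\alpha(n)$, $\beta(n)$ and $\rho(n)$ denote the usual mixing coefficients between $\sigma(U_j:j\le0)$ and $\sigma(U_j:j\ge n)$. They satisfy $2\alpha\le\beta$ and $4\alpha\le\rho$. Geometric ergodicity refers to the chain $Z_n=(X_{n+1},\dots,X_{n+p})$ and is equivalent to exponential decay of $\beta(n)$ [6, Theorem 3.7]. For a vector $x$ with positive entries, $|x|$ is their sum. The constants $c,K\in(0,\infty)$ depend only on $\psi$ and $p$ and may change from line to line.

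## 2. Overview and examples

Let $Y=(X_1,\dots,X_d)$, $R=|Y|$, $S=X_1+\dots+X_p$ and $L=\log S$. Define
$$\nu(dr)=p!\,r^{-p}\Pr[R\in dr],\qquad g(x)=\nu((x,\infty)).$$
Then $g=(-1)^p\psi^{(p)}$, the last derivative being taken from the right. The simplex representation becomes
$$\mathrm Ef(Y)=\int_{(0,\infty)^p}\int_{r>|y|}f(y,r-|y|)\,\nu(dr)\,dy. \tag{2.1}$$
Hence $Z_0$ has density $g(|y|)$, and $(S,R)$ has law $\mathbf 1(0<s<r)\,s^{p-1}ds\,\nu(dr)/(p-1)!$. Given $Z_0$, the variable $R=S+X_d$ follows the normalized restriction of $\nu$ to $(S,\infty)$. The density of $L$ is
$$q(t)=e^{pt}g(e^t)/(p-1)!,$$
and we put $G(t)=\min\{\Pr[L\le t],\Pr[L>t]\}$.

Let $h=-g'$ be the density of the absolutely continuous part of $\nu$. Our regularity condition is
$$x\,h(x)\ge c\,\{g(x)-g(2x)\}\quad\text{for almost every }x>0. \tag{H}$$
It holds whenever $g$ is convex, so for every generator valid in dimension $d+1$ and in particular for every frailty model. It also holds if $\nu$ has a positive continuous density on $(0,r^*)$ that is regularly varying at $0$ and either regularly varying at $r^*=\infty$ or bounded away from zero near $r^*<\infty$. In the last case an atom at $r^*$ is allowed.

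The classification uses two tail coefficients,
$$\lambda_L=\limsup_{u\downarrow0}\Pr[U_d\le u\mid U_1\le u,\dots,U_p\le u],$$
$$\lambda_U=\limsup_{u\uparrow1}\Pr[U_d>u\mid U_1>u,\dots,U_p>u].$$
Probabilities given a null event are read as zero. For $p=1$ these are upper limit versions of the familiar coefficients of tail dependence. Under (H), one proceeds in three steps.

1. *Lower tail.* Check whether $\lambda_L<1$. If $r^*<\infty$, then $\lambda_L=0$. Otherwise $\lambda_L=\limsup_{x\to\infty}\psi(dx)/\psi(px)$.
2. *Upper tail.* Check whether $\int_0^xs^{p-1}g(s)\,ds=O(x^pg(x))$ as $x\downarrow0$. This holds if $g$ is bounded, or regularly varying at $0$ with index above $-p$.
3. *Rate.* The chain is geometrically ergodic exactly when both checks succeed (Section 3). If $|L|$ has a power tail, the rate is given in Section 4.

**Table 1.** Mixing rates of some Archimedean chains. Numbers refer to [22, Table 4.1].

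| family | $\psi(x)$ | range | order | $\lambda_L$ | $g$ near $0$ | rate |
|---|---|---|---|---|---|---|
| Clayton | $(1+x)^{-1/\theta}$ | $\theta>0$ | any | $(p/d)^{1/\theta}$ | bounded | geometric |
| Ali–Mikhail–Haq | $(1-\theta)/(e^x-\theta)$ | $0\le\theta<1$ | any | $0$ | bounded | geometric |
| Frank | $-\theta^{-1}\log\{1-(1-e^{-\theta})e^{-x}\}$ | $\theta>0$ | any | $0$ | bounded | geometric |
| Gumbel | $\exp(-x^{1/\theta})$ | $\theta>1$ | any | $0$ | $\asymp x^{1/\theta-p}$ | geometric |
| Joe | $1-(1-e^{-x})^{1/\theta}$ | $\theta>1$ | any | $0$ | $\asymp x^{1/\theta-p}$ | geometric |
| No. 2 | $(1-x^{1/\theta})_+$ | $\theta>1$ | $1$ | $0$ | $\asymp x^{1/\theta-1}$ | geometric |
| No. 7 | $\theta^{-1}(e^{-x}-1+\theta)_+$ | $0<\theta<1$ | $1$ | $0$ | bounded | geometric |
| No. 8 | $(1-x)_+/\{1+(\theta-1)x\}$ | $\theta>1$ | $1$ | $0$ | bounded | geometric |
| No. 19 | $\theta/\log(x+e^\theta)$ | $\theta>0$ | any | $1$ | bounded | $\alpha(n)\asymp n^{-1/2}$ |
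| No. 20 | $\{\log(x+e)\}^{-1/\theta}$ | $\theta>0$ | any | $1$ | bounded | $\alpha(n)\asymp n^{-1/(2\theta)}$ |

The families marked "any" are frailty models, and the other three satisfy (H) by the density criterion above. The entries for $g$ follow by differentiation or from the monotone density theorem [4, Section 1.7.3]. For Nos. 7 and 8, the ranges previously covered in [17] were approximately $\theta<0.348$ and $\theta<1.388$.

## 3. Geometric rates

The proofs for this section are in Section 5.

### 3.1. Chains of arbitrary order

**Theorem 3.1.** *Let $p\ge1$ and assume* (H). *The following statements are equivalent.*

- (a) *The chain is geometrically ergodic.*
- (b) *$\rho(n)\to0$ exponentially fast.*
- (c) *$\alpha(n)\to0$ exponentially fast.*
- (d) *$\lambda_L<1$ and $\lambda_U<1$.*
- (e) *There is $c>0$ such that $x^pg(x)\ge c\min\{\Pr[S\le x],\Pr[S>x]\}$ for all $0<x<r^*$.*

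*The implications* (c) ⇒ (d) ⇒ (e) *hold without* (H).

The proof of (d) ⇒ (e) treats the two tails separately, which justifies the steps in Section 2. The equivalence of (a) and (b) is not automatic for $p\ge2$, because a non-reversible chain can be geometrically ergodic without an $L^2$ spectral gap [16].

For $p=1$, substituting $x=\phi(u)$ turns (e) into
$$\sup_{0<u<1}\frac{u(1-u)\,|\phi'(u)|}{\phi(u)}<\infty .$$
No limit has to exist at either endpoint.

### 3.2. First-order chains

At order one, (H) can be traded for a stronger condition on the tails.

**Theorem 3.2.** *Let $p=1$ and let $h$ be bounded away from zero on compact subsets of $(0,\infty)$. If*
$$\limsup_{x\to\infty}\frac{g(2x)}{g(x)}<\frac12<\liminf_{x\downarrow0}\frac{g(2x)}{g(x)},$$
*then $\rho(1)<1$ and the chain is geometrically ergodic.*

By [7, Lemma A.1], the functions $\phi(u)$ and $\phi(1-u)$ are regularly varying as $u\downarrow0$, with possibly infinite indices, if and only if the limits
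$$\theta_0=\lim_{u\downarrow0}\frac{u|\phi'(u)|}{\phi(u)},\qquad \theta_1=\lim_{u\downarrow0}\frac{u|\phi'(1-u)|}{\phi(1-u)}$$
exist in $[0,\infty]$.

**Corollary 3.3.** *Let $p=1$ and $r^*=\infty$, and let $\phi''$ be continuous and positive on $(0,1)$. If $\theta_0$ and $\theta_1$ exist, then the chain is geometrically ergodic if and only if both are finite.*

This is the implication of [3] together with its converse. Nothing is assumed about the behaviour of $\phi''$ at the endpoints, even when $\theta_0=0$ or $\theta_1=1$.

### 3.3. Two counterexamples

Corollary 3.3 does not extend to higher orders, even for copulas whose bivariate margins have no tail dependence.

**Proposition 3.4.** *For every integer $m\ge1$ there is a frailty generator with $\theta_0=0$ and $\theta_1=1$ whose chain of order $p$ is geometrically ergodic if and only if $p\le m$.*

Some condition like (H) is needed in Theorem 3.1, and smoothness cannot replace it.

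**Proposition 3.5.** *For $p=1$ there is an infinitely differentiable generator with $\psi''>0$ that satisfies* (d) *and* (e) *but none of* (a), (b), (c).

## 4. Polynomial rates

Condition (e) says that $q\ge cG$. If $L$ has a power tail, the ratio $q/G$ typically decays like $1/|t|$ instead. The chain then needs about $t^2$ steps to return from $|L|=t$, and the mixing rate is the mass of the set $\{|L|>\sqrt n\}$.

**Theorem 4.1.** *Let $p\ge1$ and assume* (H). *Suppose that, for some $\kappa>0$,*
$$\Pr[|L|>t]\asymp t^{-\kappa}\quad(t\to\infty),\qquad q(t)\ge \frac{c\,G(t)}{1+|t|}\quad(t\in\mathbb R).$$
*Then $\alpha(n)\asymp n^{-\kappa/2}$. If $\kappa<2$, then also*
$$\operatorname{Var}(U_1+\dots+U_n)\asymp n^{2-\kappa/2}.$$

Families 19 and 20 satisfy $-\psi'(x)\sim c\,x^{-1}(\log x)^{-\kappa-1}$ at infinity, with $\kappa=1$ and $\kappa=1/\theta$ respectively. Repeated use of the monotone density theorem gives $q(t)\sim c\,t^{-\kappa-1}$ as $t\to\infty$. Since $g$ is bounded, $q(t)\asymp e^{pt}$ as $t\to-\infty$. The theorem therefore applies at every order.

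In particular, the autocovariances of $(U_n)$ are not summable for family 19, nor for family 20 with $\theta>1/2$. This is genuine long memory, in contrast with the spurious long memory observed in simulations of Clayton chains [13].

## 5. Geometric rates: Proofs

### 5.1. Reduction to one dimension

Let $\pi$ be the law of $Y$. Unmarked norms and inner products are those of $L^2(\pi)$, and $L^2_0$ is the subspace of centered functions. The blocks $Y_n=(X_{n+1},\dots,X_{n+d})$ form a Markov chain, whose transition operator we call $T$. By the Markov property,
$$\rho(n)=\|T^{n+p}\|_{L_0^2},\qquad \alpha(n)=\sup_{0\le f_1,f_2\le1}|\operatorname{Cov}\{f_1(Y_0),f_2(Y_{n+p})\}|. \tag{5.1}$$
Write $x_{-i}$ for $x$ with its $i$th coordinate deleted. Let $E_i$ be conditional expectation given $Y_{-i}$, and put
$$\mathcal E(f)=\sum_{i=1}^d\|f-E_if\|^2 .$$
By exchangeability, $\Theta f(x)=f(x_2,\dots,x_d,x_1)$ defines a unitary operator, $T=E_1\Theta$, and $\Theta^jE_1\Theta^{-j}=E_{j+1}$ for $0\le j\le p$. Hence $T^d=E_1E_2\cdots E_d$ is one sweep of the Gibbs sampler for $\pi$. Lemma A.1 gives
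$$\mathcal E(f)\le d^2\big(\|f\|^2-\|T^df\|^2\big), \tag{5.2}$$
and the same bound holds for the adjoint $T^*$.

Alternately resampling $R$ and $S$ is a slice sampler, as studied in [21]. We handle this pair through a variance identity of the kind found by Efron and Johnstone [12].

**Lemma 5.1.** *Let $a$ be a bounded Borel function on $(0,\infty)$. Put $b(r)=p\,r^{-p}\int_0^ra(s)s^{p-1}ds$ and $k(t)=b(e^t)$. Then $b(R)=\mathrm E[a(S)\mid R]$ and*
$$\|a(S)-b(R)\|=\|a(S)-k(L)\|=\|k'(L)\|/p .$$

*Proof.* The first claim follows from the joint law of $(S,R)$. We have $rb'(r)=p\{a(r)-b(r)\}$ almost everywhere, which gives the last equality. Next,
$$\int_0^r\{a(s)-b(r)\}^2s^{p-1}ds=\int_0^ra(s)^2s^{p-1}ds-\frac{r^pb(r)^2}{p}.$$
The right side is absolutely continuous in $r$, vanishes at zero, and has derivative $\{a(r)-b(r)\}^2r^{p-1}$. It therefore equals $\int_0^r\{a(s)-b(s)\}^2s^{p-1}ds$. Integrate against $\nu(dr)/(p-1)!$. ∎

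The next result is the main step.

**Proposition 5.2.** *Assume* (H). *For every bounded Borel function $f$ on $(0,\infty)^d$ there is a locally absolutely continuous $k:\mathbb R\to\mathbb R$ with $\|k\|_\infty\le\|f\|_\infty$ and*
$$\|f-k(L)\|^2+\|k'(L)\|^2\le K\,\mathcal E(f).$$

*Proof.* We first approximate $f$ by a function of $R$. Let $c_i$ be a bounded Borel version of $E_if$ that depends only on $x_{-i}$. Define the following subsets of $(0,\infty)^d$:
$$A=\{\tfrac12<|x|<1\},\qquad B=\{1-\tfrac1{2d}<|x|<1-\tfrac1{4d}\}.$$
For $t>0$, let $m(t)$ be the Lebesgue average of $f$ over $tB$, and put
$$D(t)=\sum_{i=1}^d\int_{tA}(f-c_i)^2dx .$$
By (2.1), $\pi(dx)\ge h(|x|)\,dx$. Fubini's theorem and (H) give
$$\int\frac{D(t)}t\,\nu(dt)\le\sum_i\int(f-c_i)^2\,\frac{g(|x|)-g(2|x|)}{|x|}\,dx\le K\mathcal E(f). \tag{5.3}$$
By Lemma B.1 and scaling, $\int_{tB}\{f-m(t)\}^2dx\le KD(t)$.

Fix $i$, and let $y\in(0,\infty)^p$ satisfy $|y|\le pt/d$. The line $\{x:x_{-i}=y\}$ meets $tB$ in a segment of length $t/(4d)$. On this segment,
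$$\{c_i(y)-m(t)\}^2\le2(c_i-f)^2+2\{f-m(t)\}^2 .$$
Averaging over the segment and then integrating over $y$ yields
$$\int_{|y|\le pt/d}\{c_i(y)-m(t)\}^2dy\le K\,D(t)/t. \tag{5.4}$$
Deleting a largest coordinate shows that every $x$ has $|x_{-i}|\le p|x|/d$ for some $i$. Hence (2.1), exchangeability, (5.4) and (5.3) imply
$$\|f-m(R)\|^2\le2\mathcal E(f)+2\sum_i\int\!\!\int_{|y|\le pt/d}\{c_i(y)-m(t)\}^2dy\,\nu(dt)\le K\mathcal E(f). \tag{5.5}$$

We now pass from $R$ to $S$. Put $a(s)=g(s)^{-1}\int_{(s,\infty)}m\,d\nu$ for $s<r^*$, and $a(s)=0$ otherwise. Then $a(S)=E_d\,m(R)$, so
$$\|m(R)-a(S)\|\le\|m(R)-f\|+\|f-E_df\|\le K\mathcal E(f)^{1/2}. \tag{5.6}$$
Take $b$ and $k$ from Lemma 5.1. Averaging does not increase the supremum norm, so $\|k\|_\infty\le\|f\|_\infty$. Since $b(R)$ is the best $L^2$ approximation to $a(S)$ among functions of $R$,
$$\|a(S)-k(L)\|=\|k'(L)\|/p=\|a(S)-b(R)\|\le\|a(S)-m(R)\|.$$
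Combine this with (5.5) and (5.6). ∎

### 5.2. Long runs

The following is a version of the Blakley–Roy inequality [5], proved by the usual change of measure.

**Lemma 5.3.** *For a Borel set $I$, let $\varepsilon=\Pr[X_1,\dots,X_p\in I]>0$ and $\lambda(I)=\Pr[X_1,\dots,X_d\in I]/\varepsilon$. Then*
$$\Pr[X_1,\dots,X_{p+n}\in I]\ge\varepsilon\,\lambda(I)^n,\qquad n\ge1 .$$
*Consequently, if $\alpha(n)\le K\delta^n$ with $0<\delta<1$, then $\limsup\lambda(I)\le\sqrt\delta$ along any sequence of sets for which $\varepsilon\to0$.*

*Proof.* We may assume that $\lambda=\lambda(I)>0$. Put $w(z)=\Pr[X_d\in I\mid Z_0=z]$. The law $\pi(\,\cdot\mid I^d)$ is exchangeable and so generates a stationary chain of order $p$, with law $Q$.

Under $Q$, each $Z_j$ has density $w\mathbf 1_{I^p}/(\varepsilon\lambda)$ with respect to its original law. Each new value is drawn from the original transition law conditioned on $I$. On paths of length $p+n$, the density of $Q$ with respect to $\Pr$ is therefore $(\varepsilon\lambda)^{-1}\prod_{j=1}^{n-1}w(Z_j)^{-1}$ on a subset of $I^{p+n}$, and zero elsewhere. Two applications of Jensen's inequality give
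$$\Pr[X_1,\dots,X_{p+n}\in I]\ge\varepsilon\lambda\,\mathrm E_Q\prod_{j=1}^{n-1}w(Z_j)\ge\varepsilon\lambda\,e^{(n-1)\mathrm E_Q\log w(Z_0)}\ge\varepsilon\lambda\,\{\mathrm E_Q\,w(Z_0)^{-1}\}^{1-n}.$$
Since $\mathrm E_Q\,w(Z_0)^{-1}\le1/\lambda$, the first claim follows.

Apply the definition of $\alpha(n)$ to the events $\{Z_0\in I^p\}$ and $\{Z_{n+p-1}\in I^p\}$. This gives
$$\varepsilon\lambda^{n+p-1}\le\varepsilon^2+K\delta^n .$$
With $n=\lceil2\log\varepsilon/\log\delta\rceil$ we obtain $\lambda^{n+p-1}\le(1+K)\varepsilon$. Take logarithms and let $\varepsilon\to0$. ∎

### 5.3. Proof of Theorem 3.1

Each of (a) and (b) implies (c). Lemma 5.3, applied to half-lines, shows that (c) implies (d).

*(d) ⇒ (e).* The function $x^pg(x)$ is bounded away from zero on compact subsets of $(0,r^*)$, so only the two ends need attention. By (2.1),
$$\Pr[X_1,\dots,X_p\le x<X_d]=\int_{(0,x]^p}g(|y|+x)\,dy\le x^pg(x).$$
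If $\lambda_U<1$ and $x$ is small, the left side is at least $c\Pr[X_1,\dots,X_p\le x]\ge c\Pr[S\le x]$.

If $r^*<\infty$, then $\Pr[S>x]\le g(x)(r^*)^p/p!$, which settles the other end. If $r^*=\infty$ and $\lambda_L<1$, then $\psi(dx)\le(1-c)\psi(px)$ for large $x$. By iteration, there is $\Lambda>p$ such that, for large $x$,
$$\Pr[S>\Lambda x]\le p\,\psi(\Lambda x/p)\le\psi(x)/2\le\Pr[S>x]/2 .$$
Hence $\Pr[S>x]\le2\Pr[x<S\le\Lambda x]\le2g(x)(\Lambda x)^p/p!$.

*(e) ⇒ (b).* Since $q\ge cG$, Lemma B.2 applies with $\tau=\infty$. Together with Proposition 5.2, it gives, for bounded $f$,
$$\operatorname{Var}f(Y)\le2\|f-k(L)\|^2+2\operatorname{Var}k(L)\le K\mathcal E(f).$$
By (5.2) and the density of bounded functions, $\|T^d\|_{L^2_0}<1$. Now use (5.1).

*(b) ⇒ (a).* An irreducible, aperiodic chain whose transition operator has spectral radius below one on centered square integrable functions is geometrically ergodic [16, Theorem 1.3]. The spectral condition holds for $(Z_n)$, as $Z_n$ is a function of $Y_n$. It remains to check irreducibility and aperiodicity on $\Omega=\{z\in(0,\infty)^p:|z|<r^*\}$.

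If $t>0$ lies in the support of $\nu$, then (H) forces $h>0$ almost everywhere on $(t/2,t)$. By induction, $h>0$ almost everywhere on $(0,r^*)$.

Given $z,z'\in\Omega$, insert between them $p$ positive values with sum below $r^*-\max(|z|,|z'|)$. Every $d$ consecutive entries of the resulting path have sum below $r^*$. Each transition has an absolutely continuous part, with density equal to $h$ at such a sum divided by a value of $g$. Thus, from every $z$, the $2p$-step law has a component whose density is positive almost everywhere on $\Omega$. The same then holds after any larger number of steps, which gives both properties. ∎

### 5.4. Proofs of Theorem 3.2 and Corollary 3.3

Let $P$ be the transition operator of $(X_n)$. It is self-adjoint on $L^2(g\,dx)$, whose norm we use in this subsection. Choose $\delta\in(0,1/2)$ and $M>1$ such that
$$\frac{g(2x)}{g(x)}\le\delta\quad(x>M),\qquad 1-\frac{g(2x)}{g(x)}+\frac{g(M)}{g(x)}\le\delta\quad(x<1/M).$$
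Rank the positive numbers as follows. The points of $J=[1/M,M]$ come first and are all tied. Next come the points of $(0,1/M)$ in decreasing order, and last those of $(M,\infty)$ in increasing order. For $x\notin J$, the two inequalities show that $X_2$ outranks $X_1$ with conditional probability at most $\delta$ given $X_1=x$. For all but countably many $x\notin J$, a tie has conditional probability zero.

We apply Schur's test. Put $\tau=\{(1-\delta)/\delta\}^{1/2}$. Let $w(x,y)$ equal $\tau$, $1$ or $1/\tau$ according as $y$ is ranked above, with or below $x$. Then $w(x,y)w(y,x)=1$, and for almost every $x\notin J$,
$$\mathrm E[w(x,X_2)\mid X_1=x]\le2\{\delta(1-\delta)\}^{1/2}=:1-\eta<1 .$$
From $2|f(x)f(y)|\le w(x,y)f(x)^2+w(y,x)f(y)^2$ and symmetry,
$$|\langle f,Pf\rangle|\le(1-\eta)\|f\|^2+\tau\|f\mathbf 1_J\|^2 .$$
Put $\mathcal E_\pm(f)=\|f\|^2\pm\langle f,Pf\rangle=\frac12\mathrm E\{f(X_1)\pm f(X_2)\}^2$. It follows that
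$$\eta\|f\|^2\le\mathcal E_\pm(f)+\tau\|f\mathbf 1_J\|^2. \tag{5.7}$$

On $J^2$, the law of $(X_1,X_2)$ dominates a positive multiple of Lebesgue measure, and $g$ is bounded on $J$. With $f_J$ the Lebesgue average of $f$ over $J$, this gives
$$\|f\mathbf 1_J\|^2\le K\mathcal E_+(f),\qquad\|(f-f_J)\mathbf 1_J\|^2\le K\mathcal E_-(f).$$
Apply (5.7) to $f$ with the plus sign and to $f-f_J$ with the minus sign. For centered $f$ we obtain $\|f\|^2\le K\mathcal E_\pm(f)$ for both signs, so $\rho(1)<1$. Since $h>0$, geometric ergodicity follows as in Section 5.3. This proves Theorem 3.2.

In Corollary 3.3, $h=\psi''$ is continuous and positive. The definitions of $\theta_0$ and $\theta_1$ read
$$\lim_{x\to\infty}\frac{xg(x)}{\psi(x)}=\frac1{\theta_0},\qquad\lim_{x\downarrow0}\frac{xg(x)}{1-\psi(x)}=\frac1{\theta_1}.$$
If either index is infinite, then (e) fails, and so does (a).

Suppose that both are finite. Integrating these logarithmic derivatives shows that $g(2x)/g(x)$ tends to $2^{1/\theta_1-1}>1/2$ at zero. If $\theta_0>0$, it tends to $2^{-1/\theta_0-1}<1/2$ at infinity. If $\theta_0=0$, then
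$$g(2x)\le2\psi(3x/2)/x=o(\psi(x)/x)=o(g(x)),\qquad x\to\infty.$$
Theorem 3.2 applies in both cases. ∎

### 5.5. Proofs of Propositions 3.4 and 3.5

For Proposition 3.4, let $a=m+\frac12$ and $v_j=2^{j^2}$. Let $V$ take the value $v_j$, $j\ge1$, with probability proportional to $v_j^{-a}$, and put $\psi(x)=\mathrm Ee^{-xV}$. Since $2\le V$ and $\mathrm EV<\infty$, we have $\theta_0=0$, $\lambda_L=0$ and $\theta_1=1$.

At order $p$, $g(x)=\mathrm E[V^pe^{-xV}]$. For $p\le m$ this function is bounded, so (e) holds.

Now let $p>m$ and $x_j=j/v_j$. The variable $S$ is distributed as $\Gamma/V$, with $\Gamma$ an independent gamma variable of shape $p$. Hence $\Pr[S\le x_j]\ge c\,v_j^{-a}$. On the other hand, separating the cases $V<v_j$, $V=v_j$ and $V>v_j$ gives
$$x_j^pg(x_j)\le Kv_j^{-a}\big\{j^p(v_{j-1}/v_j)^{p-a}+j^pe^{-j}+(v_j/v_{j+1})^a\big\}=o(v_j^{-a}).$$
Thus (e) fails. Theorem 3.1 completes the proof. ∎

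For Proposition 3.5, let $\chi$ be a smooth probability density supported in $(-1,0)$, and let $w_j=2^{-j^2}$. Take $\nu$ with density
$$h(r)=\gamma\Big\{e^{-r}+\sum_{j\ge1}w_j\,\chi(r-3^j)\Big\},$$
where $\gamma$ makes $\int rh(r)\,dr=1$. As $h$ and $g$ are bounded, $\lambda_U=0$.

For large $x$, let $j$ be minimal with $3^j-1>x$. Then $g(x)\ge\gamma w_j$, and
$$\psi(x)=\int(r-x)_+h(r)\,dr\le(3^j+1)g(x)+\gamma\sum_{i>j}3^iw_i\le Kxg(x).$$
Integration gives $\psi(2x)/\psi(x)\le2^{-1/K}$. Hence (d) holds, and so does (e).

Now let $I_j=(3^{j-1},2\cdot3^{j-1})$. Uniformly on $I_j$ we have $g\sim\gamma w_j$, so $\Pr[X_1\in I_j]\sim\gamma w_j3^{j-1}\to0$. If $3^{j-1}<X_1<2\cdot3^{j-1}-1$ and $3^j-1<R<3^j$, then $X_2=R-X_1\in I_j$. Thus
$$\Pr[X_1,X_2\in I_j]\ge\gamma w_j(3^{j-1}-1),$$
and $\lambda(I_j)\to1$. By Lemma 5.3, (c) fails, and with it (a) and (b). ∎

## 6. Polynomial rates: Proofs

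### 6.1. Upper bounds in Theorem 4.1

We use a weak Poincaré inequality, a method developed in [23] and, for discrete time, in [1]. Apply Lemma B.2 with $\eta=c/(1+\tau)$ to the function $k$ of Proposition 5.2. For some $\tau_0$ and all $\tau\ge\tau_0$,
$$\operatorname{Var}f(Y)\le K\tau^2\mathcal E(f)+K\tau^{-\kappa}\quad\text{whenever }\|f\|_\infty\le1 .$$
Let $f$ also be centered, and put $v_n=\|T^{dn}f\|^2\le1$. The operator $T$ preserves both properties of $f$, so (5.2) gives
$$v_n\le K\tau^2(v_n-v_{n+1})+K\tau^{-\kappa}.$$
Enlarge $K$ so that $(2K)^{1/\kappa}\ge\tau_0$. As long as $v_n>0$, the choice $\tau=(2K/v_n)^{1/\kappa}$ yields $v_n-v_{n+1}\ge c\,v_n^{1+2/\kappa}$. By convexity, $v_n^{-2/\kappa}$ then increases by a fixed positive amount at each step. Therefore $v_n\le Kn^{-\kappa/2}$.

The same holds for $T^*$. For centered $f_1,f_2$ bounded by one and $j\ge2dn$,
$$|\langle f_1,T^jf_2\rangle|\le\|(T^*)^{dn}f_1\|\,\|T^{dn}f_2\|\le Kn^{-\kappa/2}.$$
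By (5.1), $\alpha(n)\le Kn^{-\kappa/2}$. The upper bound on the variance follows from $|\operatorname{Cov}(U_0,U_j)|\le\alpha(j)$.

### 6.2. Lower bounds in Theorem 4.1

For large $\tau$, choose a sign $\sigma=\pm1$ with $\Pr[\sigma L>2\tau]\ge c\tau^{-\kappa}$. Define
$$k(t)=\min\{(\sigma t/\tau-1)_+,1\},\qquad f=k(\log R).$$
Then $\|k(L)\|^2\asymp\tau^{-\kappa}$ and $\|k'(L)\|^2\le K\tau^{-\kappa-2}$.

Apply Lemma 5.1 with $a(s)=k(\log s)+k'(\log s)/p$, for which $b(R)=f$. It gives $\|f-k(L)\|\le2\|k'(L)\|/p$ and $\|f-E_df\|\le\|f-a(S)\|=\|k'(L)\|/p$. As $f$ is symmetric in the coordinates,
$$\|f\|^2\asymp\tau^{-\kappa},\qquad\|f-E_1f\|^2\le K\tau^{-\kappa-2}.$$
The ratio $S/R\le1$ is independent of $R$ and has a beta$(p,1)$ law. For either sign, it follows that
$$\Pr[f\ne0]\le K\Pr[|L|>\tau-1]\le K\tau^{-\kappa}.$$
Since $0\le f\le1$, we also have $\mathrm Ef\asymp\tau^{-\kappa}$.

Take $\tau=M\sqrt n$, with $M$ to be chosen large. The constants $c$ and $K$ below do not depend on $M$. By Lemma A.2,
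$$\|f\|^2-\langle f,T^jf\rangle\le KM^{-1}\tau^{-\kappa},\qquad0\le j\le2n. \tag{6.1}$$
For $n\ge p$, (5.1) now gives
$$\alpha(n)\ge\langle f,T^{n+p}f\rangle-(\mathrm Ef)^2\ge(c-KM^{-1})\tau^{-\kappa}-K\tau^{-2\kappa}.$$
Fixing $M$ large proves the lower bound on $\alpha(n)$.

For the variance, put $u(x)=\sigma\{\frac12-\psi(x_1)\}$, so that $u(Y_j)=\sigma(\frac12-U_{j+1})$ is centered. The conditional mean of $u(Y)$ given $R=r$ tends to $1/2$ as $\sigma\log r\to\infty$. For large $\tau$, therefore,
$$\langle f,u\rangle\ge\mathrm Ef/4\ge c\tau^{-\kappa}.$$
By the Cauchy–Schwarz inequality and (6.1), for $0\le j<n$,
$$\mathrm E|f(Y_0)-f(Y_j)|\le\{2\Pr[f\ne0]\}^{1/2}\big\{2(\|f\|^2-\langle f,T^jf\rangle)\big\}^{1/2}\le KM^{-1/2}\tau^{-\kappa}.$$
For $M$ large, this implies $\mathrm E[f(Y_0)u(Y_j)]\ge c\tau^{-\kappa}$ for all such $j$. Sum over $j$ and apply Cauchy–Schwarz again:
$$\operatorname{Var}(U_1+\dots+U_n)\ge\frac{(cn\tau^{-\kappa})^2}{\|f\|^2}\ge c\,n^2\tau^{-\kappa}.$$
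As $\tau=M\sqrt n$, the proof is complete. ∎

## Appendix A. Products of projections

The first lemma is standard in the theory of alternating projections. See [10] for the use of that theory in comparing scans of the Gibbs sampler.

**Lemma A.1.** *If $\Pi$ is the product of $E_1,\dots,E_d$ in any order, then $\mathcal E(f)\le d^2(\|f\|^2-\|\Pi f\|^2)$.*

*Proof.* Let $f_0=f$ and $f_j=E_{i_j}f_{j-1}$, with $f_d=\Pi f$. Since $f_j$ lies in the range of $E_{i_j}$, Pythagoras' theorem gives
$$\|f-E_{i_j}f\|^2\le\|f-f_j\|^2\le d\sum_{l=1}^d\|f_l-f_{l-1}\|^2=d\,(\|f\|^2-\|\Pi f\|^2).$$
Sum over $j$. ∎

**Lemma A.2.** *If $\Theta f=f$, then $\|f\|^2-\langle f,T^nf\rangle\le\sqrt n\,\|f-E_1f\|\,\|f\|$.*

*Proof.* Put $f_j=T^jf$ and $e_j=\Theta f_{j-1}-E_1\Theta f_{j-1}$. As $\Theta$ is unitary and fixes $f$,
$$\langle f,f_{j-1}-f_j\rangle=\langle f,e_j\rangle=\langle f-E_1f,e_j\rangle,\qquad\|e_j\|^2=\|f_{j-1}\|^2-\|f_j\|^2 .$$
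Sum over $1\le j\le n$ and apply the Cauchy–Schwarz inequality. ∎

## Appendix B. Two Poincaré inequalities

**Lemma B.1.** *Let $A$ and $B$ be as in the proof of Proposition 5.2. Let $f,c_1,\dots,c_d$ be bounded Borel functions, with $c_i$ not depending on $x_i$. If $f_B$ is the Lebesgue average of $f$ over $B$, then*
$$\int_B(f-f_B)^2dx\le K_d\,D,\qquad D=\sum_{i=1}^d\int_A(f-c_i)^2dx,$$
*where $K_d$ depends only on $d$.*

*Proof.* On a box $Q\subset A$, normalized Lebesgue measure is a product measure. The Efron–Stein inequality bounds the variance of $f$ by the sum of its expected coordinatewise variances. The $i$th of these is at most the mean of $(f-c_i)^2$. Hence $\int_Q(f-f_Q)^2\le D$.

Partition the orthant into grid cubes of side $1/(4d^2)$, and keep the finitely many whose interiors meet $B$. On each of them $|x|$ varies by at most $1/(4d)$, so up to null sets they lie in $A$ and cover $B$. Since $B$ is open and convex, any two of them are joined by a chain of such cubes in which neighbours share a face.

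The union of two neighbours is a box, so their averages differ by at most $K_d\sqrt D$. Chaining gives the same bound, with a larger $K_d$, for any two cubes. Thus $\int_B(f-m)^2\le K_dD$, where $m$ is the average over one fixed cube. Replacing $m$ by $f_B$ can only decrease the integral. ∎

The second lemma is a simple case of the weighted Hardy inequality [20].

**Lemma B.2.** *Let $0<\tau\le\infty$, and suppose that $[-\tau,\tau]$ contains a median $\mu$ of $L$. If $q\ge\eta G$ on this interval for some $\eta>0$, then every bounded, locally absolutely continuous $k$ satisfies*
$$\operatorname{Var}k(L)\le4\eta^{-2}\,\mathrm Ek'(L)^2+4\|k\|_\infty^2\Pr[|L|>\tau].$$

*Proof.* Put $w=k-k(\mu)$. For finite $s\in[\mu,\tau]$, Fubini's theorem gives
$$\int_\mu^sw^2q\,dt=\int_\mu^s2w(t)w'(t)\Pr[t<L\le s]\,dt\le\frac2\eta\int_\mu^s|ww'|\,q\,dt .$$
By Cauchy–Schwarz, $\int_\mu^sw^2q\le4\eta^{-2}\int_\mu^s(k')^2q$. Let $s\uparrow\tau$ and argue in the same way to the left of $\mu$. Outside $[-\tau,\tau]$, use $w^2\le4\|k\|_\infty^2$. ∎
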